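\documentclass[reqno,12pt]{amsart}

\usepackage[shortlabels]{enumitem}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\abs}[1]{\left\lvert {#1} \right\rvert}
\newcommand{\snorm}[1]{\lVert {#1} \rVert}
\newcommand{\C}{{\mathbb{C}}}
\newcommand{\R}{{\mathbb{R}}}
\newcommand{\Z}{{\mathbb{Z}}}
\newcommand{\bP}{{\mathbb{P}}}
\newcommand{\sC}{{\mathcal{C}}}
\newcommand{\sI}{{\mathcal{I}}}
\newcommand{\sM}{{\mathcal{M}}}
\newcommand{\sN}{{\mathcal{N}}}
\newcommand{\sO}{{\mathcal{O}}}
\newcommand{\sS}{{\mathcal{S}}}
\newcommand{\sT}{{\mathcal{T}}}
\newcommand{\sZ}{{\mathcal{Z}}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}

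\title[Chow's theorem for globally defined Levi-flat hypersurfaces]
{Chow's theorem for globally defined singular Levi-flat hypersurfaces in
complex projective space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $H \subset \bP^n$, $n \geq 3$, be a singular real-analytic Levi-flat
hypersurface on which some nontrivial real-analytic function, defined near
$H$, vanishes. We prove that the closure of the smooth points of top
dimension of $H$ is semialgebraic, and that it is swept out by a real
one-parameter family of complex algebraic hypersurfaces. No assumption is
made on the leaves, on the singular set, or on the extension of the
Levi-foliation. We also prove a Chow theorem in every codimension. If a
real-analytic subvariety of $\bP^n$ has a global defining function, then it
contains the Zariski closure of each of its irreducible complex analytic
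germs of dimension greater than $n/2$, and these germs fill out a
semialgebraic set.
\end{abstract}

\maketitle

\section{Introduction} \label{section:intro}

By Chow's theorem \cite{Chow}, the complex analytic subvarieties of the
complex projective space $\bP^n$ are algebraic. Real-analytic subvarieties
are far more flexible, and one would like to know how much complex structure
such a set must carry before it is forced to be algebraic. Levi-flat
hypersurfaces, being real one-parameter families of complex hypersurfaces,
are the first case to consider. Lebl \cite{Lebl:grass} showed that in
$\bP^2$ they need not be algebraic. We show that for $n \geq 3$ they are
algebraic as soon as they satisfy one global real-analytic equation.

A \emph{real-analytic subvariety} $H \subset \bP^n$ is a closed set that is
locally the zero set of a real-analytic function. It need not be
irreducible. We write $H^*$ for the set of points near which $H$ is a
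real-analytic submanifold of dimension $\dim H$. We say $H$ has a
\emph{global defining function}, or is \emph{$\C$-analytic}, if it is the
zero set of a single real-analytic function defined in a neighbourhood of
$H$. Coherent subvarieties, and in particular submanifolds, are
$\C$-analytic; see \cite{GMT}.

We call $H$ a \emph{Levi-flat hypersurface} if near each point of $H^*$ there
are holomorphic coordinates in which $H$ is given by $\Im z_1 = 0$. The sets
$\{ z_1 = t \}$, $t \in \R$, are the plaques of the \emph{Levi-foliation}.
The plaque is the only germ of a complex hypersurface in $H$ through a given
point of $H^*$. A leaf is \emph{compact} if it lies in a complex algebraic
hypersurface.

Lins Neto \cite{LinsNeto} proved that $\bP^n$, $n \geq 3$, contains no
nonsingular real-analytic Levi-flat hypersurface. See Siu \cite{Siu:nolf}
for the smooth case, Ni and Wolfson \cite{NiWolfson} for higher codimension,
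and the survey \cite{Shafikov}. Singular ones, whose local theory was
developed by Burns and Gong \cite{BurnsGong}, do exist. The known versions
of Chow's theorem for them assume that leaves are compact, and also restrict
the singularities. Lebl \cite{Lebl:proj} proved that an irreducible $H$ with
infinitely many compact leaves and with local meromorphic first integrals is
semialgebraic. Fern\'andez-P\'erez, Mol and Rosas \cite{FMR} reached the
same conclusion when all leaves are compact and the singular set has
dimension at most $2n-4$. Sc\'ardua \cite{Scardua} recently gave criteria,
in terms of dicritical singularities, for a holomorphic foliation tangent to
$H$ to have a rational first integral. All these results concern
hypersurfaces tangent to a pencil, whereas in general the Levi-foliation does
not even extend to a holomorphic foliation.

In \cite{Lebl:grass}, Lebl studied hypersurfaces induced by a curve of
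hyperplanes, assuming that a nontrivial real-analytic function defined near
$H$ vanishes on $H$. Our main theorem shows that for $n \geq 3$ this
assumption alone implies algebraicity, for every Levi-flat hypersurface.

\begin{thm} \label{thm:main}
Let $H \subset \bP^n$, $n \geq 3$, be a real-analytic Levi-flat hypersurface.
The following are equivalent.
\begin{enumerate}[(i)]
\item \label{m:i} There is a real-analytic function $r$ in a neighbourhood of
$\overline{H^*}$ that vanishes on $H^*$ and does not vanish identically on
any nonempty open set.
\item \label{m:ii} $H^*$ lies in a proper real-algebraic subvariety of
$\bP^n$.
\item \label{m:iii} $\overline{H^*}$ is semialgebraic.
\item \label{m:iv} For some $k$ there is a compact semialgebraic set $\Gamma$
of real dimension one in the projective space of complex hypersurfaces of
degree $k$, such that $\overline{H^*}$ is the union of the hypersurfaces in
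$\Gamma$.
\end{enumerate}
If these conditions hold, all leaves of the Levi-foliation are compact.
\end{thm}

By \ref{m:iv}, after a Veronese embedding every such hypersurface is cut out
by the hyperplanes belonging to a semialgebraic curve in the Grassmannian.
In this sense the construction studied in \cite{Lebl:grass} is the only one.
Since two hypersurfaces in $\bP^n$ always meet, Lins Neto's theorem is a
special case.

The reason behind the theorem is that the leaves have more than half the
dimension of $\bP^n$. Our second result makes this precise, and it requires
no Levi-flatness at all.

\begin{thm} \label{thm:codim}
Let $H \subset \bP^n$ be a real-analytic subvariety with a global defining
function, and let $d > n/2$ be an integer.
\begin{enumerate}[(i)]
\item \label{c:i} Every irreducible germ of a complex analytic subvariety of
dimension at least $d$ contained in $H$ lies in a complex algebraic
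subvariety contained in $H$.
\item \label{c:ii} The maximal irreducible complex algebraic subvarieties of
$H$ of dimension at least $d$ have bounded degree.
\item \label{c:iii} The union $H_d$ of the germs in \ref{c:i} is
semialgebraic.
\end{enumerate}
\end{thm}

Thus a real-analytic function on $\bP^n$ that vanishes on a small piece of a
complex manifold of dimension greater than $n/2$ vanishes on its whole
Zariski closure. We also obtain Chow's theorem for Levi-flat subvarieties of
any codimension.

\begin{cor} \label{cor:codim}
Suppose $H \subset \bP^n$ has a global defining function and $H^*$ is a union
of complex submanifolds of dimension greater than $n/2$. Then
$\overline{H^*}$ is semialgebraic.
\end{cor}

\begin{example}
Let $\gamma \subset \bP^1$ be a nonsingular closed real-analytic curve that
is not semialgebraic. For $n \geq 2d+1$, the Segre embedding makes
$\gamma \times \bP^d$ a compact real-analytic submanifold of $\bP^n$. So
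Theorem~\ref{thm:codim}\ref{c:iii} and Corollary~\ref{cor:codim} fail
whenever $1 \leq d < n/2$.
\end{example}

In the plane, part of Theorem~\ref{thm:main} survives, but the theorem as
stated is false.

\begin{thm} \label{thm:plane}
\leavevmode
\begin{enumerate}[(a)]
\item \label{p:a} A Levi-flat hypersurface in $\bP^2$ with a global defining
function and with compact leaves satisfies all four conditions of
Theorem~\ref{thm:main}.
\item \label{p:b} There is a real-analytic Levi-flat hypersurface in $\bP^2$
that satisfies condition \ref{m:i} of Theorem~\ref{thm:main} but not
condition \ref{m:ii}.
\end{enumerate}
\end{thm}

Two questions are not settled here. We do not know whether condition
\ref{m:i} of Theorem~\ref{thm:main} holds automatically when $n \geq 3$; the
results of \cite{Lebl:proj,FMR} do not assume it. We also do not treat
$d = n/2$ in Theorem~\ref{thm:codim}. That case includes the problem of
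nonsingular real-analytic Levi-flat hypersurfaces in $\bP^2$.

The proof has two steps. First we show that the pairs of nearby points on a
leaf, which may be singular and noncompact, form a connected set. The
complexified equation $r(z,\bar{w})$ then vanishes on all such pairs. This
confines the leaf to a Segre variety and makes it compact. The connectedness
statement is a noncompact version of the Fulton--Hansen theorem \cite{FH},
and it rests on the pseudoconcavity exploited by Barth \cite{Barth} and Rossi
\cite{Rossi}. Ni and Wolfson \cite{NiWolfson} used Lefschetz-type theorems
for nonsingular Levi-flat submanifolds. Second, we show that the
complexified family of leaves is a compact analytic subset of a product of
Chow varieties. The classical Chow theorem then applies to the family
itself.

We use without comment the basic facts on complex spaces in \cite{Loj}, and
those on semianalytic sets in \cite{BM}.

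\section{Connectedness near the diagonal} \label{section:conn}

Let $\delta(z,w) \in [0,\pi/2]$ be the Fubini--Study distance on $\bP^n$,
so that $\cos \delta(z,w) = \abs{\langle z,w \rangle}/(\snorm{z}\,\snorm{w})$,
and put
\begin{equation}
U_\theta = \{ (z,w) \in \bP^n \times \bP^n : \delta(z,w) < \theta \} .
\end{equation}

Let $L$ be a connected normal complex space and $Y$ a complex manifold. We
call a holomorphic map $\varphi \colon L \to Y$ \emph{complete} if every
point of $Y$ has a neighbourhood $N$ such that $\varphi$, restricted to any
connected component of $\varphi^{-1}(N)$, is the normalization of a closed
irreducible subvariety of $N$. There may be infinitely many components.
Every smaller neighbourhood has the same property, and a product of complete
maps is complete. The normalization of an irreducible projective variety is
complete.

\begin{prop} \label{prop:conn}
Let $\varphi \colon L \to \bP^n$ be complete, with $\dim L > n/2$. Then for
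$0 < \varepsilon < \pi/2$ the set
\begin{equation}
M_\varepsilon = \{ (a,b) \in L \times L :
\delta(\varphi(a),\varphi(b)) < \varepsilon \}
\end{equation}
is connected.
\end{prop}

We need the following classical theorem \cite{Rothstein}; see
\cite[Chapter~2]{Siu:book}.

\begin{thm}[Rothstein] \label{thm:rothstein}
Let $D \subset \C^q$ be a polydisc and $D_0 \subset D$ a nonempty open set.
Let $B' \Subset B \subset \C^m$ be concentric polydiscs, and put
\begin{equation} \label{eq:hartogs}
\Omega = \bigl( D \times (B \setminus \overline{B'}) \bigr)
\cup (D_0 \times B) .
\end{equation}
Every subvariety of $\Omega$ of pure dimension at least $q+1$ is the
intersection of $\Omega$ with a subvariety of $D \times B$.
\end{thm}

In the next lemma it is important that $N$ does not depend on $Z$.

\begin{lemma} \label{lemma:local}
Let $\rho$ be a smooth real function near $p \in \C^{q+m}$ with $\rho(p) = 0$
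and $d\rho(p) \neq 0$. Suppose the Levi form of $\rho$ at $p$ is negative
definite on an $m$-dimensional subspace of $\ker \partial\rho(p)$. Then $p$
has arbitrarily small neighbourhoods $N$ with the following property. For
every closed irreducible subvariety $Z \subset N$ of dimension at least
$q+1$, the subvariety $Z \cap \{ \rho < 0 \}$ of $N \cap \{ \rho < 0 \}$ is
nonempty and irreducible.
\end{lemma}

\begin{proof}
Choose coordinates $(u,v) \in \C^q \times \C^m$ centered at $p$ such that the
linear part of $\rho$ is $\Re u_1$ and the given subspace is $\{ u = 0 \}$.
After adding a quadratic polynomial in $v$ to $u_1$, we have
$\rho(0,v) = -h(v) + O(\snorm{v}^3)$ with $h$ a positive definite Hermitian
form. Take a small polydisc $B$ with $\rho(0,v) < 0$ on
$\overline{B} \setminus \{0\}$, and let $B' = \frac12 B$. If $B$ and then $D$
are small enough, the following hold on the closure of $N = D \times B$: the
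function $\rho$ is strictly increasing in $\Re u_1$, the functions
$-\rho(u,\cdot)$ are strictly plurisubharmonic, and $\rho < 0$ where
$v \notin B'$. Moreover $\rho < 0$ on $D_0 \times B$, where $D_0 \subset D$
is a small neighbourhood of a point $(-\eta,0,\ldots,0)$ with $\eta > 0$. So
the set $\Omega$ in \eqref{eq:hartogs} lies in $N^- = N \cap \{ \rho < 0 \}$.

A nonempty slice $Z \cap \{ u = c \}$ has positive dimension at every point.
It is therefore noncompact, and it meets $\Omega$. Let $C$ be an irreducible
component of $Z \cap \Omega$. By Theorem~\ref{thm:rothstein}, there is an
irreducible subvariety $\widetilde{C} \subset N$ with
$\widetilde{C} \cap \Omega = C$. The varieties $\widetilde{C}$ and $Z$ share
an open piece, so they are equal. Hence $Z \cap \Omega$ is irreducible.

It remains to see that each irreducible component $Z'$ of $Z \cap N^-$ meets
$\Omega$. If it does not, a nonempty slice $Z' \cap \{ u = c \}$ is a closed
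subset of $\{ v \in \overline{B'} : \rho(c,v) < 0 \}$. Then $\rho$ attains a
minimum on this slice. The slice has positive dimension at every point, so
this contradicts the maximum principle for the strictly plurisubharmonic
function $-\rho(c,\cdot)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:conn}]
We first check that for $0 < \theta < \pi/2$, Lemma~\ref{lemma:local} applies
with $q = m = n$ at every boundary point of $U_\theta$. Take
$\rho = \cos^2\theta - \cos^2\delta$. Then $U_\theta = \{ \rho < 0 \}$, and
$d\rho \neq 0$ on $\{ \rho = 0 \}$. After a unitary change of coordinates the
boundary point is $(p,gp)$, where $p = [1,0,\ldots,0]$ and $g$ is the real
rotation by $\theta$ in the first two coordinates. For $x = (1,x_1,x')$ we
have
\begin{equation}
\langle gx,x \rangle
= (1+\abs{x_1}^2) \cos\theta + \snorm{x'}^2 - 2i \sin\theta \, \Im x_1 ,
\end{equation}
and therefore
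\begin{equation}
\rho(x,gx) = - 4 \sin^2\theta \, (\Im x_1)^2
- 2 \cos\theta \, (1-\cos\theta) \snorm{x'}^2
+ O\bigl(\snorm{(x_1,x')}^4\bigr) .
\end{equation}
So the tangent space to the graph of $g$ lies in $\ker \partial\rho$, and the
Levi form is negative definite on it.

The map $\Phi = \varphi \times \varphi$ is complete, and
$\dim (L \times L) \geq n+1$. Hence every $p \in \partial U_\theta$ has
arbitrarily small neighbourhoods $N$ such that each component of
$\Phi^{-1}(N)$ meets $M_\theta$ in a nonempty connected set. Call such an $N$
good.

Let $\chi \colon M_\varepsilon \to \{0,1\}$ be locally constant. Among the
locally constant extensions of $\chi$ to sets $M_\theta$ with
$\varepsilon \leq \theta \leq \pi/2$, choose a maximal one by Zorn's lemma,
and call it $\chi$ again. Suppose $\theta < \pi/2$. Let $\sS$ be the sheaf on
$\bP^n \times \bP^n$ whose sections over an open set $N$ are the locally
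constant functions $\Phi^{-1}(N) \to \{0,1\}$. If $N$ is good, then $\chi$
extends uniquely from $N \cap U_\theta$ to a section over $N$. Good
neighbourhoods form a basis at each point of $\partial U_\theta$, so by
uniqueness these extensions have the same germ at each such point. They
define a section of $\sS$ over the compact set $\overline{U_\theta}$. A
section of a sheaf over a closed subset of a metric space extends to a
neighbourhood \cite[II.3.3]{Godement}. Thus $\chi$ extends to $M_{\theta'}$
for some $\theta' > \theta$, contrary to maximality.

So $\chi$ extends to $M_{\pi/2}$, the complement of
$\{ \langle \varphi(a),\varphi(b) \rangle = 0 \}$. The latter set is a proper
complex subvariety of the connected normal space $L \times \overline{L}$,
where $\overline{L}$ carries the conjugate complex structure. Hence
$M_{\pi/2}$ is connected and $\chi$ is constant.
\end{proof}

\section{Compactness of the leaves} \label{section:leaves}

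Let $\sM$ be $\bP^n \times \bP^n$ with the conjugate complex structure on the
second factor. It is the complexification of the diagonal
$\Delta \cong \bP^n$. For $E \subset \bP^n$ we write $\Delta_E$ for the copy
of $E$ in $\Delta$. We take all defining functions to be real-valued. A
real-analytic function $r$ on an open set $V$ extends to a holomorphic
function $r(z,\bar{w})$ on a neighbourhood of $\Delta_V$ in $\sM$.

Let $A$ be an irreducible complex subvariety of an open set. We use two forms
of the identity principle. If $r$ vanishes on $A$ and $r(z,\bar{w})$ is
defined on $A \times A$, then it vanishes on $A \times A$. And if a
real-analytic subvariety of $\bP^n$ contains a nonempty open piece of $A$,
then it contains $A$.

A ball $N$ in affine coordinates is \emph{adapted} to $r$ if $r(z,\bar{w})$
is holomorphic near $\overline{N} \times \overline{N}$. For
$\Sigma \subset N$, the intersection of Segre varieties
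\begin{equation}
\Sigma^\perp = \{ z \in N : r(z,\bar{w}) = 0 \text{ for all } w \in \Sigma \}
\end{equation}
is a closed complex subvariety of $N$. An irreducible complex germ contained
in a set $Z$ is \emph{maximal in $Z$} if it lies in no irreducible complex
germ of larger dimension contained in $Z$. A \emph{branch} of a complex
subvariety is an irreducible component of its germ at some point. The next
lemma is an argument of Diederich and Forn{\ae}ss \cite{DF}.

\begin{lemma} \label{lemma:segre}
Suppose $N$ is adapted to $r$, and $r(z,\bar{w}) = 0$ for all $z,w$ in a set
$\Sigma \subset N$. Then
$\Sigma \subset \Sigma^{\perp\perp} \subset \{ r = 0 \}$. In particular, a
germ that lies in $\Sigma$ and is maximal in $\{ r = 0 \}$ is a branch of
$\Sigma^{\perp\perp}$.
\end{lemma}

\begin{proof}
The first inclusion holds because $r(w,\bar{z}) = \overline{r(z,\bar{w})}$.
By hypothesis $\Sigma \subset \Sigma^\perp$, and so
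$\Sigma^{\perp\perp} \subset \Sigma^\perp$. A point $z$ of
$\Sigma^{\perp\perp}$ thus also lies in $\Sigma^\perp$, which gives
$r(z,\bar{z}) = 0$.
\end{proof}

Let $Z \subset \bP^n$ be a real-analytic subvariety. Consider the set of all
irreducible complex germs of dimension $e$ contained in $Z$, and let $\varphi$
send a germ to its center. If $A \subset Z$ is a locally closed complex
subvariety of pure dimension $e$, then its set of branches is its
normalization. We declare these sets to be open. This makes the set of germs
a normal Hausdorff complex space. We call its connected components the
\emph{global leaves} of $Z$ of dimension $e$. They are second countable by
the Poincar\'e--Volterra theorem.

\begin{lemma} \label{lemma:complete}
If all germs in a global leaf $L$ of $Z$ are maximal in $Z$, then
$\varphi \colon L \to \bP^n$ is complete.
\end{lemma}

\begin{proof}
There is nothing to prove near points outside $Z$. Let $N$ be a ball adapted
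to a local defining function of $Z$. Let $A \subset N$ be an irreducible
representative of a germ in $\varphi^{-1}(N)$. By Lemma~\ref{lemma:segre},
this germ is a branch of an irreducible component $A_1$ of
$A^{\perp\perp} \subset Z$. The normalization of $A_1$ is a connected open
subset of $\varphi^{-1}(N)$. It is proper over $N$, so it is also closed in
$\varphi^{-1}(N)$. It is therefore the component containing the given germ.
\end{proof}

\begin{lemma} \label{lemma:algleaf}
Let $r$ be real-analytic near a compact set $E \subset \bP^n$. Let $L$ be a
global leaf of $Z$ of dimension greater than $n/2$, with
$\varphi(L) \subset E \cap \{ r = 0 \}$. Suppose that all germs in $L$ are
maximal both in $Z$ and in $\{ r = 0 \}$. Then $\varphi(L)$ is an irreducible
complex algebraic subvariety.

Moreover, $E$ is covered by finitely many adapted balls $N$, depending only
on $r$ and $E$, such that each $\varphi(L) \cap N$ is a union of irreducible
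components of $\Sigma^\perp$ for some $\Sigma \subset N$.
\end{lemma}

\begin{proof}
Choose $\varepsilon \in (0,\pi/2)$ so that $r(z,\bar{w})$ is defined whenever
$z \in E$ and $\delta(z,w) < \varepsilon$. Then
$r\bigl(\varphi(a),\overline{\varphi(b)}\bigr)$ is a holomorphic function on
the open subset $M_\varepsilon$ of $L \times \overline{L}$, and it vanishes
near the diagonal. By Lemma~\ref{lemma:complete} and
Proposition~\ref{prop:conn}, $M_\varepsilon$ is connected. So the function
vanishes identically.

Cover $E$ by finitely many adapted balls $N$ of diameter less than
$\varepsilon$, and let $\Lambda = \varphi(L) \cap N$. We have just shown that
$r(z,\bar{w}) = 0$ for all $z,w \in \Lambda$. By Lemma~\ref{lemma:segre},
every germ in $\varphi^{-1}(N)$ is a branch of an irreducible component $A_1$
of $\Lambda^{\perp\perp}$. By the identity principle $A_1 \subset Z$. The
normalization of $A_1$ is connected and meets $L$, so $A_1 \subset \Lambda$.
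Hence $\Lambda$ is a union of irreducible components of
$\Lambda^{\perp\perp}$, and so it is a closed subvariety of $N$. Thus
$\varphi(L)$ is a closed subvariety of $\bP^n$, and it is algebraic by Chow's
theorem. It is irreducible because $L$ is.
\end{proof}

We now apply the lemma to hypersurfaces.

\begin{lemma} \label{lemma:plaques}
Let $H \subset \bP^n$, $n \geq 2$, be a Levi-flat hypersurface. Then
$\varphi^{-1}(H^*)$ is dense in $L$ for all but finitely many global leaves
$L$ of $H$ of dimension $n-1$.

Suppose in addition that $n \geq 3$ and condition \ref{m:i} of
Theorem~\ref{thm:main} holds, or that the leaves are compact. Then in each
chart of the Levi-foliation, all but countably many plaques lie in
irreducible complex algebraic hypersurfaces contained in $\overline{H^*}$.
\end{lemma}

\begin{proof}
Stratify $H$ into finitely many connected real-analytic submanifolds, so that
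those of dimension $2n-1$ are open in $H$. If $\varphi^{-1}(H^*)$ is not dense
in $L$, then an open piece of $L$ maps onto an open subset of a stratum of
dimension $2n-2$. Having complex tangent spaces is an analytic condition. So
this whole stratum is a complex manifold, and its germs belong to $L$. Each
stratum accounts for at most one such $L$, and the first claim follows.

The exceptional global leaves are second countable, so they contain only
countably many plaques of a chart. Every other $L$ satisfies
$\varphi(L) \subset \overline{H^*}$. If the leaves are compact, we are done.
Otherwise apply Lemma~\ref{lemma:algleaf} with $Z = H$ and
$E = \overline{H^*}$. We have $n-1 > n/2$, and germs of dimension $n-1$ are
maximal in any set without interior.
\end{proof}

\section{Algebraicity of the family of leaves} \label{section:family}

Compactness of the leaves is not yet enough, as the example in
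\cite{Lebl:grass} shows. To pass from the leaves to the family, we use the
following lemma. It prevents the complexified leaves from drifting away from
the diagonal. Let $G = PGL(n+1,\C)$.

\begin{lemma} \label{lemma:slide}
Let $S \subset \bP^n$ be an irreducible algebraic subvariety, and let $W$ be
an open neighbourhood of $\Delta_S$. There is an open set $W'$ with
$\Delta_S \subset W' \subset W$ that has the following property. If
$A,B \subset \bP^n$ are irreducible algebraic subvarieties with
$\dim A + \dim B + \dim S \geq 2n$, then every irreducible component $Y$ of
$(A \times B) \cap W$ that meets $W'$ also meets $\Delta_S$.
\end{lemma}

\begin{proof}
The components of $(A \times B) \cap W$ are the same for the complex
structure of $\sM$ and for the usual one on $\bP^n \times \bP^n$. Here we use
the usual one. Choose a connected open neighbourhood $O$ of the identity in
$G$ so small that $W' = \{ (gz,hz) : g,h \in O, \ z \in S \}$ lies in $W$.
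Let
\begin{equation}
J = \{ (g,h,z) \in G \times G \times S : gz \in A, \ hz \in B \} .
\end{equation}
The map $(g,h,z) \mapsto (z,gz,hz)$ makes $J$ a fiber bundle over
$S \times A \times B$ with smooth connected fiber. So $J$ is irreducible. By
the assumption on dimensions, $S \cap g^{-1}A \cap h^{-1}B$ is never empty.
Hence $J \to G \times G$ is onto, and it is a submersion on a dense open
subset of $J$.

Let $J_Y$ be the set of $(g,h,z) \in O \times O \times S$ with
$(gz,hz) \in Y$. It is a closed subvariety of $O \times O \times S$. As $Y$
meets $W'$, the set $J_Y$ contains a nonempty open subset of $J$. Its
projection to $O \times O$ thus has interior points. This projection is a
subvariety by the proper mapping theorem, so it is all of $O \times O$.
Taking $g$ and $h$ to be the identity, we obtain $z \in S$ with
$(z,z) \in Y$.
\end{proof}

Let $\sC$ be the Chow variety of effective cycles of dimension $e$ and degree
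$k$ in $\bP^n$. We denote a cycle and its support by the same letter. The
reduced irreducible cycles form a Zariski open subset $\sC^\circ$. We write
$\overline{\sC}$ for $\sC$ with the conjugate complex structure.

\begin{lemma} \label{lemma:family}
Let $S \subset \bP^n$ be an irreducible algebraic subvariety with
$2e + \dim S \geq 2n$. Let $X$ be a closed complex subvariety of an open
neighbourhood $W \subset \sM$ of $\Delta_S$. Let
$\sT \subset \sC \times \overline{\sC}$ be the set of pairs $(A,B)$ such that
$X$ contains a branch of $A \times B$ at some point of $\Delta_S$. Then $\sT$
is an algebraic subvariety.

If $X$ has no interior, then a proper algebraic subvariety of $\sM$ contains
$A \times B$ for all $(A,B) \in \sT$ with $A,B \in \sC^\circ$.
\end{lemma}

\begin{proof}
Let $\sI \subset \sC \times \overline{\sC} \times \sM$ be the algebraic set of
all $(A,B,z,w)$ with $z \in A$ and $w \in B$. Let $\pi$ be its projection to
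$\sC \times \overline{\sC}$, and let $\sI_W$ and $\sI_X$ be its parts over $W$
and over $X$. Let $\sZ$ be the set of points of $\sI_X$ at which the fiber of
$\pi|_{\sI_X}$ has dimension $2e$, the largest possible value. By
semicontinuity of the fiber dimension, $\sZ$ is a closed subvariety of
$\sI_W$. Its fiber over $(A,B)$ is the union of those irreducible components
of $(A \times B) \cap W$ that lie in $X$. The part $\sZ_S$ of $\sZ$ over
$\Delta_S$ is compact, and $\sT = \pi(\sZ_S)$.

Fix $\zeta \in \sZ_S$ and put $\tau = \pi(\zeta)$. Near the image of $\zeta$
in $\sM$, choose coordinates $(x,y) \in \C^{2e} \times \C^{2n-2e}$ such that
the fiber of $\sZ$ over $\tau$ meets $\{ x = 0 \}$ only at the origin. There
are a product of polydiscs $D_x \times D_y \subset W'$ and a neighbourhood
$\sO$ of $\tau$ such that
\begin{equation}
\sN = \sZ \cap (\sO \times D_x \times D_y) \longrightarrow \sO \times D_x
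\end{equation}
is a finite map. Here $W'$ is given by Lemma~\ref{lemma:slide}. Every
nonempty fiber of $\pi|_{\sN}$ has pure dimension $2e$, so it maps onto $D_x$.
The image of $\sN$ is therefore $\pi(\sN) \times D_x$. It follows that
$\pi(\sN)$ is a subvariety of $\sO$. By Lemma~\ref{lemma:slide},
$\pi(\sN) \subset \sT$.

Finitely many such sets $\sN_j$ cover $\sZ_S \cap \pi^{-1}(\tau)$. By
compactness they also cover $\sZ_S \cap \pi^{-1}(\tau')$ for all $\tau'$ near
$\tau$. So $\sT$ coincides with $\bigcup_j \pi(\sN_j)$ near $\tau$. Hence
$\sT$ is a compact analytic subset of the projective variety
$\sC \times \overline{\sC}$, and it is algebraic by Chow's theorem.

For the last claim, let $\sT_1$ be one of the finitely many irreducible
components of $\sT \cap (\sC^\circ \times \overline{\sC}{}^\circ)$, and let
$\sI_1 = \pi^{-1}(\sT_1)$. The map $\sI_1 \to \sT_1$ is proper with
irreducible fibers of dimension $2e$. So $\sI_1$ is irreducible of dimension
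$\dim \sT_1 + 2e$. The analytic set $\sZ \cap \sI_1$ maps onto $\sT_1$ with
fibers of dimension $2e$. It thus has the same dimension as $\sI_1$, and it
contains a nonempty open subset of $\sI_1$. This open subset projects into
$X$. Therefore the algebraic map $\sI_1 \to \sM$ has generic rank less than
$2n$, and its image lies in a proper algebraic subvariety.
\end{proof}

We also need a standard observation.

\begin{lemma} \label{lemma:semialg}
Let $Z \subset \bP^n$ be a real-analytic subvariety of dimension $m$. If $Z^*$
lies in a semialgebraic set of dimension $m$, then $\overline{Z^*}$ is
semialgebraic.
\end{lemma}

\begin{proof}
Partition the semialgebraic set into finitely many connected semialgebraic
real-analytic submanifolds. Let $F$ be the union of the $m$-dimensional
pieces contained in $Z$. As $\dim (Z \setminus Z^*) < m$, we have
$F \subset \overline{Z^*}$. Every other piece meets $Z$ in a set of dimension
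less than $m$. So $\overline{Z^*} = \overline{F}$.
\end{proof}

Suppose $H = \{ r = 0 \}$ for a global defining function $r$. Then the
complexification is closed near all of $\Delta$, as follows. Take a compact
neighbourhood $K \subset \sM$ of $\Delta_H$ near which $r(z,\bar{w})$ is
defined, and put
\begin{equation} \label{eq:globalX}
X = \{ (z,w) \in \operatorname{int} K : r(z,\bar{w}) = 0 \}, \qquad
W = \sM \setminus \{ (z,w) \in \partial K : r(z,\bar{w}) = 0 \} .
\end{equation}
Then $W$ is a neighbourhood of $\Delta$, the set $X$ is a closed subvariety
of $W$, and $X \cap \Delta = \Delta_H$.

\begin{proof}[Proof of Theorem~\ref{thm:main} and of
Theorem~\ref{thm:plane}\ref{p:a}]
The implications
\ref{m:iv}$\Rightarrow$\ref{m:iii}$\Rightarrow$\ref{m:ii}$\Rightarrow$\ref{m:i}
are immediate, and \ref{m:ii} implies \ref{m:iii} by
Lemma~\ref{lemma:semialg}. Assume that $n \geq 3$ and \ref{m:i} holds, or
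that the hypotheses of Theorem~\ref{thm:plane}\ref{p:a} hold. We prove
\ref{m:ii} and then \ref{m:iv}.

Fix a chart of the Levi-foliation. By Lemma~\ref{lemma:plaques}, for some $k$
there are uncountably many plaques that lie in irreducible hypersurfaces
$A \subset \overline{H^*}$ of degree $k$. We apply Lemma~\ref{lemma:family}
with $e = n-1$. If $n \geq 3$, let $S$ be one of these hypersurfaces, and let
$X$ be the zero set of $r(z,\bar{w})$ in a small neighbourhood of $\Delta_S$.
Then $2e + \dim S = 3n-3 \geq 2n$. If $n = 2$, let $S = \bP^2$ and take $X$
from \eqref{eq:globalX}. In both cases $X$ has no interior, provided we use
$r(z,\bar{w})$ only on a neighbourhood all of whose components meet $\Delta$.

Each $A$ meets $S$. If $A'$ is a branch of $A$ at a point of $S$, then
$A' \times A' \subset X$. So $(A,A) \in \sT$. By Lemma~\ref{lemma:family}, a
nonzero bihomogeneous polynomial $P(z,\bar{w})$ vanishes on all these sets
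$A \times A$. Thus $P(z,\bar{z})$ vanishes on uncountably many plaques, and
hence on the component of $H^*$ containing the chart. The semianalytic set
$H^*$ has finitely many components. Multiplying the corresponding polynomials
$\abs{P}^2$, we obtain a nonzero real polynomial $Q(z,\bar{z})$ of some
bidegree $(m,m)$ that vanishes on $H^*$. This proves \ref{m:ii}, and hence
\ref{m:iii}.

Let $A \subset \overline{H^*}$ be any irreducible algebraic hypersurface.
Then $Q(z,\bar{w}) = 0$ on $A \times A$. Either some $Q(\cdot,\bar{w})$ with
$w \in A$ is a nonzero polynomial, or all coefficients of $Q(\cdot,\bar{w})$
vanish for $w \in A$. In both cases $\deg A \leq m$. Now put $k = m!$. Let
$\Gamma_0$ be the set of all divisors $(k/\deg A) A$ with $A$ as above, and
let $\Gamma$ be its closure. Both sets are semialgebraic by the
Tarski--Seidenberg theorem.

The union of the hypersurfaces in $\Gamma$ is a compact subset of
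$\overline{H^*}$. It is dense by Lemma~\ref{lemma:plaques}, so it equals
$\overline{H^*}$. All but finitely many members of $\Gamma_0$ meet $H^*$, and
at most one passes through any given point of $H^*$. Therefore
$\dim \Gamma_0 + (2n-2) \leq 2n-1$. As $\Gamma_0$ is infinite,
$\dim \Gamma = 1$. This proves \ref{m:iv}.

Finally, a member of $\Gamma$ passes through each point of $H^*$, and its germ
there is the plaque. So all leaves are compact.
\end{proof}

\section{Subvarieties of arbitrary codimension} \label{section:codim}

The degree bound in Theorem~\ref{thm:codim} comes from the following
uniformity of intersections of Segre varieties.

\begin{lemma} \label{lemma:uniform}
Let $N$ be a ball adapted to $r$. There is a constant $c$ such that for every
$\Sigma \subset N$ and every complex affine subspace $\Pi$, the set
$\Sigma^\perp \cap \Pi$ has at most $c$ isolated points.
\end{lemma}

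\begin{proof}
Fix $m$. The sets $\{ w_1,\ldots,w_m \}^\perp \cap \Pi$ form a family
definable in the o-minimal structure $\R_{\mathrm{an}}$ of globally
subanalytic sets \cite{vdD}. So do their regular loci. Indeed, a complex
subvariety is regular exactly where it is locally the graph of a continuous
map over a complex coordinate subspace. In a definable family the number of
connected components is bounded. Hence these sets have at most $c_m$
irreducible components, for some constant $c_m$.

Given $\Sigma$, define finite subsets
$\emptyset = \Sigma_0 \subset \Sigma_1 \subset \cdots$ of $\Sigma$ as follows.
For each irreducible component of $\Sigma_j^\perp$ not contained in
$\Sigma^\perp$, choose $w \in \Sigma$ such that $r(\cdot,\bar{w})$ does not
vanish identically on it. Add these points to $\Sigma_j$ to obtain
$\Sigma_{j+1}$. By induction, the cardinality of $\Sigma_j$ is bounded
independently of $\Sigma$, and the components of $\Sigma_j^\perp$ not
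contained in $\Sigma^\perp$ have dimension at most $n-j$. So
$\Sigma^\perp = \Sigma_{n+1}^\perp$, and the first paragraph applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:codim}]
Let $H = \{ r = 0 \}$. We prove \ref{c:i} by descending induction on the
dimension $e \geq d$ of the germ. Let $L$ be the global leaf of $H$ containing
the germ. If all germs in $L$ are maximal in $H$, apply
Lemma~\ref{lemma:algleaf} with $Z = E = H$. Otherwise, by induction, some germ
in $L$ lies in an algebraic subvariety $A \subset H$. Then $\varphi^{-1}(A)$ is
a subvariety of $L$ with interior points, and so $\varphi(L) \subset A$.

For \ref{c:ii}, let $A$ be a maximal irreducible algebraic subvariety of $H$,
of dimension $e \geq d$. By \ref{c:i}, its branches are maximal in $H$, and
they form a global leaf. Let $N_1,\ldots,N_s$ be the balls given by
Lemma~\ref{lemma:algleaf}; they do not depend on $A$. Each $A \cap N_i$ is a
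union of irreducible components of some $\Sigma_i^\perp$. The other components
of $\Sigma_i^\perp$ meet $A$ in a set of dimension less than $e$. A generic
linear subspace $\Pi$ of codimension $e$ misses these sets, and it meets $A$
in $\deg A$ points. Each of these points is isolated in some
$\Sigma_i^\perp \cap \Pi$. Lemma~\ref{lemma:uniform} therefore bounds
$\deg A$.

By \ref{c:i} and \ref{c:ii}, to prove \ref{c:iii} we may fix $e \geq d$ and
$k$, and show that the union of all $A \in \sC^\circ$ with $A \subset H$ is
semialgebraic. Apply Lemma~\ref{lemma:family} with $S = \bP^n$ and with $X$
from \eqref{eq:globalX}. We claim that for $A \in \sC^\circ$,
\begin{equation}
A \subset H \quad \text{if and only if} \quad (A,A) \in \sT .
\end{equation}
If $A \subset H$, then clearly $(A,A) \in \sT$. Conversely, suppose
$(A,A) \in \sT$. Let $L$ be the normalization of $A$, and choose a small
$\varepsilon$ with $U_\varepsilon \subset W$. The preimage of $X$ is a
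subvariety of $M_\varepsilon \subset L \times \overline{L}$ with interior
points. By Proposition~\ref{prop:conn} it is all of $M_\varepsilon$. So
$\Delta_A \subset X$, that is, $A \subset H$.

As $\sT$ is algebraic, the set of $A \in \sC^\circ$ contained in $H$ is
semialgebraic. By the Tarski--Seidenberg theorem, so is their union.
\end{proof}

Corollary~\ref{cor:codim} follows from Lemma~\ref{lemma:semialg}, since
$H^* \subset H_d \subset H$, where $d$ is the least integer greater than
$n/2$.

\section{A nonalgebraic hypersurface in the plane} \label{section:plane}

We prove Theorem~\ref{thm:plane}\ref{p:b} by a variant of Lebl's construction
\cite[\S 5]{Lebl:grass}. For a small real $\eta > 0$, put
$h(t) = 1 + \eta e^{\cos t}$. For $t \in \C/2\pi\Z$ let $L_t \subset \bP^2$ be
the line
\begin{equation} \label{eq:lines}
z_1 \cos t + z_2 \sin t = h(t) z_0 .
\end{equation}
Let $H_0$ be the union of the lines $L_t$ with $t$ real, and let
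$H = H_0 \cup \R\bP^2$.

\begin{proof}[Proof of Theorem~\ref{thm:plane}\ref{p:b}]
If $t$ is not real, then $L_t$ and $L_{\bar{t}}$ are distinct conjugate lines.
They meet in one point $p_t$, which lies in $\R\bP^2$. When $\eta = 0$,
equation \eqref{eq:lines} has at most two solutions $t$ for each
$z \in \bP^2$, so $p_t \notin H_0$. By compactness, for small $\eta$ we still
have $p_t \notin H_0$ whenever $\abs{\Im t} = 1$.

Let $W \subset \sM$ be the complement of the compact set
$\bigcup_{\abs{\Im t} = 1} L_t \times L_{\bar{t}}$. It is a neighbourhood of
$\Delta_{H_0}$. The family $L_t \times L_{\bar{t}}$ depends holomorphically on
$t$ in $\sM$. By the proper mapping theorem,
\begin{equation}
X = W \cap \bigcup_{\abs{\Im t} < 1} L_t \times L_{\bar{t}}
\end{equation}
is a closed subvariety of $W$ of dimension at most 3. We have
$\Delta_{H_0} \subset X \cap \Delta \subset \Delta_H$. So near $H_0$ the set
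$H$ is the union of $X \cap \Delta$ and $\R\bP^2$, and elsewhere it equals
$\R\bP^2$. Thus $H$ is a real-analytic subvariety.

The set $H_0$ is the image of a compact connected 3-manifold under a
real-analytic map of generic rank 3. Hence $\overline{H^*} = H_0$. As $H_0$ is
a union of complex lines, $H$ is Levi-flat.

By Grauert's theorem (see \cite{GMT}), $\Delta \cap W$ has a Stein
neighbourhood in $W$. Take its component containing $\Delta_{H_0}$. By
Cartan's Theorem~A, some nonzero holomorphic function $f$ on this component
vanishes on $X$. The restriction of $\abs{f}^2$ to $\Delta$ satisfies
condition \ref{m:i} of Theorem~\ref{thm:main}.

Suppose $H_0$ lay in a proper real-algebraic subvariety. The complex lines in
such a subvariety form a real-algebraic set of dimension at most one
\cite[Proposition~2.1]{Lebl:grass}. So the curve
$(\cos t / h(t), \sin t / h(t))$, $t \in \R$, would satisfy a nontrivial
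polynomial equation. Then $e^{\cos t}$ would be algebraic over
$\R(\cos t,\sin t)$, which it is not.
\end{proof}

\end{document}
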